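\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\definecolor{ForestGreen}{rgb}{0.1333,0.5451,0.1333}
\usepackage[colorlinks,linkcolor=ForestGreen,citecolor=ForestGreen]{hyperref}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{question}[theorem]{Question}

\newcommand{\cnt}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\src}{\boldsymbol{s}}
\DeclareMathOperator{\vol}{\mathbf{vol}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\room}{room}
\SetKwProg{myproc}{Procedure}{}{}

\title{Worst-Case Expander Pruning via Load Balancing}
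\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expander pruning algorithm receives edge deletions to an $m$-edge $\phi$-expander and discards vertices so that the rest of the graph stays an expander. Meierhans, Probst Gutenberg and Saranurak showed that expansion $\tilde{\Omega}(\phi)$ can be maintained deterministically with $\tilde{O}(1/\phi^2)$ time and discarded vertices per deletion, both in the \emph{worst case}. Their algorithm de-amortizes a hierarchy of batched flow computations.

We give a short proof of their theorem that uses no batching, rebuilding or background computation. The algorithm runs two copies of one load balancing process on the initial graph, and discards a vertex when its load in the second copy reaches a fixed limit. The analysis compares both copies with a single extremal cut, and the only black box is the link-cut tree. The proof also improves the maintained expansion from $\Omega(\phi/\log^4 m)$ to $\Omega(\phi/\log m)$.
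\end{abstract}

\tableofcontents
\pagebreak

\section{Introduction}

In an expander, no set of vertices can be split off by removing few edges. Precisely, an $m$-edge graph $G=(V,E)$ is a \emph{$\phi$-expander} if at least $\phi\cdot\min\{\vol(S),\vol(V\setminus S)\}$ edges leave every set $S\subseteq V$, where $\vol(S)$ is the sum of the degrees in $S$. Edge deletions can destroy this property, and \emph{expander pruning} restores it by removing a growing set $A$ of vertices. The technique was developed for dynamic spanning forests \cite{NS17,Wul17,NSW17}. Saranurak and Wang \cite{SW19} maintain expansion $\phi/6$ with $\vol(A)\le 8t/\phi$ after $t$ deletions, in amortized time $O(\log m/\phi^2)$ per deletion. In their algorithm, however, one deletion may add very many vertices to $A$.

Meierhans, Probst Gutenberg and Saranurak \cite{MPS25} were the first to bound both the update time and the \emph{recourse}, the number of vertices added to $A$, by $\tilde{O}(1/\phi^2)$ for every single deletion.\footnote{We write $\tilde{O}(\cdot)$ and $\tilde{\Omega}(\cdot)$ for bounds that hold up to a power of $\log m$.} Their proof has four layers. It prunes the deletions in $O(\log m)$ batches using local blocking flows. It develops a calculus of bottleneck cuts to keep the pruned set monotone when batches are merged. It then delays the pruning with a nested family of flow certificates. Finally, it computes all of these objects in the background, and repairs them for the deletions that arrive in the meantime. This suggests the following question.

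\begin{question}
Can worst-case expander pruning be obtained from a direct update rule, without de-amortizing an amortized algorithm?
\end{question}

\paragraph{Our Contribution.} We give such a rule and use it to prove the following theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $m$-edge $\phi$-expander $G=(V,E)$ and an online sequence of up to $\Omega(\phi m/\log m)$ edge deletions, grows an initially empty set $A\subseteq V$ as follows.
\begin{enumerate}
\item Every deletion is processed in worst-case time $O(\log^4 m/\phi^2)$ and adds $O(\log^3 m/\phi^2)$ vertices to $A$.
\item At all times, if $B$ is the set of edges deleted so far, then $(G\setminus B)[V\setminus A]$ is an $\Omega(\phi/\log m)$-expander, even when volumes are measured in the initial graph $G$. Moreover, $\vol_G(A)\le 8|B|/\phi$.
\end{enumerate}
\end{theorem}

This implies the main theorem of \cite{MPS25} (their Theorem~1.1), including its detailed form in their Section~6, which guarantees expansion $\Omega(\phi/\log^4 m)$. Our proof dispenses with batches, blocking flows, bottleneck cuts, nested certificates and background computation. It is contained in Sections~\ref{sec:balancing} and~\ref{sec:pruning}, and assumes no earlier result on pruning or flows.

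\paragraph{Related Work.} Earlier pruning algorithms with worst-case update time \cite{NSW17,BBP22} lose subpolynomial factors. Independently of \cite{MPS25}, Haeupler and Roeyskoe \cite{HR25} obtained worst-case recourse for a family of hypercube-like graphs. Through an embedding, their method applies to constant-degree $\phi$-expanders, where it gives time and recourse $n^{o(1)}/\phi^2$ and expansion $\phi^2/n^{o(1)}$. The theorem of \cite{MPS25} has recently been used to maintain minimum spanning trees and $2$-edge connectivity in polylogarithmic worst-case time \cite{MPY26}. We are not aware of a previous proof of it other than the original one.

\paragraph{Origins of the Techniques.} We owe three ideas to \cite{MPS25}. The first is to certify a vertex that awaits pruning by a flow out of it, and the second is to prune only vertices that receive no flow. The third is to let a unit of flow stop early in a link-cut tree, charging the error to the degree of the vertex where it stops.

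Our load balancing process is a variant of push-relabel with current arcs \cite{GT88}. Bounded levels and their analysis by ball growing follow \cite{HRW17,SW19}, and placing sources at deleted edges follows \cite{SW19}. Routing by balancing loads goes back at least to \cite{AL93}. Local balance conditions and round-robin scans give worst-case bounds for dynamic edge orientations in \cite{KKPS14,SW20}. Capacities that grow with the level were introduced for local clustering, under the name \emph{capacity releasing diffusion}, by Wang, Fountoulakis, Henzinger, Mahoney and Rao \cite{WFH17}.

\section{Overview}

This section gives the intuition behind the algorithm. The proofs do not depend on it.

\paragraph{Review: Flow Certificates.} Suppose that after some deletions, removing a set $R$ would leave an expander on $K=V\setminus R$. As observed in \cite{MPS25}, the vertices of $R$ may stay as long as there is a flow of low congestion in which each of them sends out an amount proportional to its degree. A set that lies mostly in $K$ then expands because $K$ does, and a set that lies mostly in $R$ expands because flow leaves it. Moreover, a vertex of $R$ that receives no flow can be pruned without harming the certificate of any other vertex. The difficulty is that one deletion can enlarge $R$ drastically, so the flow has to be in place beforehand.

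\paragraph{Routing One Unit at a Time.} We build flows by \emph{pouring} single units onto vertices. A unit follows the current arcs of a push-relabel process until it reaches a vertex whose current arc is blocked. It stays there, and the vertex moves on to its next arc. The \emph{level} of a vertex is thus its load divided by its degree, rounded down. Since a unit moves only one pointer, link-cut trees route it in worst-case time $O(\log m)$. We arrange that flow only runs downhill, so that a vertex on the top level $h=\tilde{O}(1/\phi)$ receives no flow.

\paragraph{Two Copies of the Process.} When an edge is deleted, we pour $c=\tilde{O}(1/\phi^2)$ units onto its endpoints in each of two copies of the process. No edge ever carries more than $c$ units, so this pays for any flow on the deleted edge, and both copies can keep running on the initial graph.

The first copy gives early warning: its load accumulates on the vertices that are in danger. The second copy builds the certificate. For every unit that comes to rest at a vertex in the first copy, we pour four units onto that vertex in the second. A vertex $v$ on level $h/2$ of the first copy has then received $2h\deg(v)$ units in the second, where it can store only $h\deg(v)$. Either it sends out the difference and is certified, or it reaches the top level, where we prune it. Pruning triggers no further pouring, so the bounds on time and recourse are immediate.

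\paragraph{One Extremal Set.} The set $R$ appears only in the analysis, where we choose it to maximize a simple objective. Since $R$ cannot be improved by adding vertices, every small subset of $K$ can pass on more flow than it receives from $R$. Ball growing then shows that $K$ is never pruned. Since $R$ cannot be improved by removing vertices, every subset of $R$ has at most slightly more edges to $K$ than it has deleted edges and edges to the rest of $R$. We want to conclude that all of $R$ fills up in the first copy, but with uniform capacities the flow might just pass through such a subset. We therefore let the capacities of the first copy grow with the level. Low vertices are then fed faster than they drain, and all of $R$ reaches level $h/2$.

\section{Preliminaries}

\paragraph{Graphs.} Throughout, $G=(V,E)$ is the \emph{initial} graph. It is a $\phi$-expander with $0<\phi\le 1$, with $m\ge2$ edges and no isolated vertices, given by adjacency arrays of edge identifiers. Parallel edges are allowed. The degree $\deg(v)$, the volume $\vol(S)$, and the set $E(S,T)$ of edges between disjoint sets $S$ and $T$ always refer to $G$. In particular, $|E(S,V\setminus S)|\ge\phi\vol(S)$ whenever $\vol(S)\le m$. For a vector $\boldsymbol{x}$ indexed by $V$, we let $\boldsymbol{x}(S)=\sum_{v\in S}\boldsymbol{x}(v)$.

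\paragraph{Flows.} Every edge $\{u,v\}$ gives two opposite \emph{arcs} $(u,v)$ and $(v,u)$. A \emph{flow} $\ff$ assigns integers to the arcs such that $\ff(u,v)=-\ff(v,u)$. We write $\ff(S,T)$ for the sum of $\ff$ over the arcs from $S$ to $T$. The \emph{net outflow} of $v$ is $\ff(\{v\},V\setminus\{v\})$. The net outflows of the vertices in $S$ add up to $\ff(S,V\setminus S)$.

\paragraph{Dynamic Trees.} In a rooted forest, we direct all arcs towards the roots. The \emph{root path} of $v$ is the path from $v$ to the root of its tree.

\begin{fact}[Link-Cut Trees, \cite{ST83}]\label{fct:trees}
A rooted forest on $n$ vertices with costs on its arcs can be maintained deterministically under the following operations, each in worst-case time $O(\log n)$: link a root to a vertex of another tree; cut an arc; read the cost of an arc; find the root of $v$; add a number to all costs on the root path of $v$; and find the arc closest to $v$ among those of minimum cost on this path.\footnote{In \cite{ST83}, ties are broken towards the root. To break them towards $v$, make $v$ the root with their \emph{evert} operation, query the old root, and evert back.}
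\end{fact}

\section{Load Balancing with Worst-Case Update Time}\label{sec:balancing}

In this section we construct the data structure that our algorithm uses twice. It works on the static graph $G$ and does not rely on expansion.

\begin{lemma}[Load Balancing]\label{lem:balancer}
Let $h$ be a positive integer, and let $\kappa:\{0,\dots,h\}\to\mathbb{Z}_{\ge0}$ be non-decreasing and computable in constant time. There is a deterministic data structure $\textsc{Balancer}(h,\kappa)$ that maintains a flow $\ff$ and integer \emph{loads} $0\le\qq(v)\le h\deg(v)$, all initially zero. Call $\ell(v)=\lfloor\qq(v)/\deg(v)\rfloor$ the \emph{level} of $v$, and call $v$ \emph{full} if $\ell(v)=h$.

Its only operation, $\textsc{Pour}(v)$, takes worst-case time $O(\log m)$. It either increases the load of one vertex by one and returns that vertex, or changes no load and returns $\bot$. Let $\src(v)$ be the number of calls to $\textsc{Pour}(v)$ so far. After every operation, the following hold for all vertices $v$ and arcs $(v,u)$.
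\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item\label{p:conserve} The net outflow of $v$ is at most $\src(v)-\qq(v)$, with equality if $v$ is not full.
\item\label{p:cap} $\ff(v,u)\le\kappa(\ell(v))$.
\item\label{p:down} If $\ell(v)>\ell(u)$ or $v$ is full, then $\ff(v,u)\ge0$.
\item\label{p:sat} If $\ell(v)\ge\ell(u)+4$, then $\ff(v,u)\ge\kappa(\ell(v)-1)$.
\end{enumerate}
\end{lemma}

\subsection{Data Structure Description}

\paragraph{Counters.} Every arc $(v,u)$ has a counter $\cnt(v,u)$, initially zero, and $\qq(v)$ is the sum of the counters of the arcs leaving $v$. A vertex increments these counters in a fixed cyclic order, and its \emph{current arc} is the one whose turn is next. Hence $\ell(v)\le\cnt(v,u)\le\ell(v)+1$, and the counter of the current arc equals $\ell(v)$. A full vertex has no current arc, so no counter exceeds $h$.

\paragraph{Moves.} Let $\gap(v,u)=\cnt(v,u)-\cnt(u,v)$. The \emph{room} of a current arc $(v,u)$ is
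\[
\room(v,u)=\begin{cases}
\kappa(\cnt(v,u))-\ff(v,u) & \text{if }\gap(v,u)\ge2,\\
\ff(u,v) & \text{if }\gap(v,u)=-1,\\
0 & \text{otherwise.}
\end{cases}
\]
In the first case, $v$ may send flow downhill. In the second case, $v$ is about to catch up with $u$, and must first give back what $u$ has sent. The flow and the counters change only through two kinds of moves.
\begin{itemize}
\item A \emph{push} on a current arc $(v,u)$ increases $\ff(v,u)$, and decreases $\ff(u,v)$, by a non-negative integer that is at most $\room(v,u)$.
\item An \emph{advance} increments the counter of a current arc of room $0$.
\end{itemize}

\paragraph{Pouring.} We keep a rooted forest $F$ of current arcs, initially empty, that contains every current arc of positive room. A poured unit travels along $F$ as far as there is room. If it ends at a full vertex, it is discarded. Otherwise, it is stored there by an advance. Whenever a new arc would close a cycle in $F$, we push flow around the cycle until one of its arcs has no room left, as is standard with dynamic trees. Algorithm~\ref{alg:balancer} gives the details.

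\begin{algorithm}[ht]
\caption{$\textsc{Balancer}(h,\kappa)$}\label{alg:balancer}
\DontPrintSemicolon
\myproc{\textnormal{\textsc{Pour}$(v)$}}{
  \lIf{the root path of $v$ has arcs of room $0$}{cut the one closest to $v$}
  Let $r$ be the root of $v$, and push one unit along the path from $v$ to $r$.\;
  \lIf{$r$ is full}{\Return $\bot$}
  Let $(r,u)$ be the current arc of $r$, and cut $(u,r)$ if it is in $F$.\;
  Advance $(r,u)$.\;
  \textsc{Attach}$(r)$; \textsc{Attach}$(u)$; \Return $r$\;
}
\myproc{\textnormal{\textsc{Attach}$(x)$}}{
  \If{$x$ has a current arc $(x,y)\notin F$ of positive room}{
    \If{$x$ is the root of $y$}{
      On the cycle formed by $(x,y)$ and the root path of $y$, push the minimum room.\;
      \lIf{$\room(x,y)=0$}{\Return}
      Cut an arc of room $0$ on the root path of $y$.\;
    }
    Link $(x,y)$ into $F$.\;
  }
}
\end{algorithm}

\subsection{Analysis of Load Balancing}

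We first record what the moves preserve on a single edge. The first two items also show that rooms are never negative.

\begin{invariant}\label{inv:edge}
After any sequence of moves, every arc $(v,u)$ satisfies the following.
\begin{enumerate}
\item $\ff(v,u)\le\kappa(\ell(v))$.
\item If $\ff(v,u)>0$, then $\gap(v,u)\ge1$.
\item If $\gap(v,u)\ge3$, then $\ff(v,u)\ge\kappa(\cnt(v,u)-1)$.
\end{enumerate}
\end{invariant}
\begin{proof}
All three items hold initially.
\begin{itemize}
\item \underline{Item 1:} Only a push on $(v,u)$ increases $\ff(v,u)$, and it stays within the bound. The bound never decreases.
\item \underline{Item 2:} A push can make $\ff(v,u)$ positive only if $\gap(v,u)\ge2$. If $\ff(v,u)>0$ and $\gap(v,u)=1$, then $(u,v)$ has positive room whenever it is current. So it cannot be advanced, and the gap cannot drop to $0$.
\item \underline{Item 3:} Suppose that $\gap(v,u)\ge3$ after an advance of $(v,u)$. Before the advance, the gap was at least $2$ and the room was $0$, so the inequality holds with equality. As long as the gap stays at least $3$, no flow can be pushed on $(u,v)$, so $\ff(v,u)$ does not decrease.\qedhere
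\end{itemize}
\end{proof}

\begin{claim}\label{clm:pour}
\textsc{Pour} makes only valid moves and runs in worst-case time $O(\log m)$.
\end{claim}
\begin{proof}
Of two opposite arcs, at most one has gap $-1$ or at least $2$. The other has room $0$ regardless of the flow. Hence a push never increases any room.

Assume that at the start of the call, $F$ consists of current arcs and contains all those of positive room. After the first cut, every arc from $v$ to $r$ has room at least $1$, so the pushes are valid. As $r$ is a root, its current arc is not in $F$ and has room $0$, so the advance is valid. The advance changes only the current arc of $r$ and the room of $(u,r)$. Apart from $(u,r)$, we only ever cut arcs of room $0$. So the assumption on $F$ can fail only at $r$ and $u$, and the two calls to \textsc{Attach} restore it. Each link joins a root to another tree, so $F$ stays a forest.

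We store $F$ using Fact~\ref{fct:trees}, with rooms as costs. While an arc is in $F$, the two counters of its edge do not change. Since it was linked with positive room, no flow is pushed on the opposite arc during this time, and the sum of its flow and its room is constant. We store this sum when we link the arc, and recover the flow when we cut it. The flow on all other edges is stored explicitly. A call to \textsc{Pour} thus takes $O(1)$ tree operations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balancer}]
By Claim~\ref{clm:pour}, the time bound and Invariant~\ref{inv:edge} hold. A call to $\textsc{Pour}(v)$ sends one unit from $v$ to $r$, and increments $\qq(r)$ unless $r$ is full. Pushes around cycles change no net outflow, and full vertices stay full. This gives \ref{p:conserve}. Property \ref{p:cap} is Item~1 of the invariant. If $\ell(v)>\ell(u)$ or $v$ is full, then $\cnt(v,u)\ge\cnt(u,v)$, so Item~2 gives $\ff(u,v)\le0$, which is \ref{p:down}. If $\ell(v)\ge\ell(u)+4$, then $\gap(v,u)\ge3$, so Item~3 gives \ref{p:sat}.
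\end{proof}

\section{Expander Pruning via Load Balancing}\label{sec:pruning}

In this section we prove Theorem~\ref{thm:main}. We fix the parameters
\[
L=\lceil\log_2 m\rceil+1,\qquad k=\lceil 100L/\phi\rceil,\qquad h=24kL,\qquad c=8kh,
\]
and maintain expansion $1/(10k)$ for up to $m/(160k)$ deletions.

\subsection{The Pruning Algorithm}

Algorithm~\ref{alg:prune} uses two instances $\mathcal{D}_1$ and $\mathcal{D}_2$ of Lemma~\ref{lem:balancer}, whose variables we distinguish by subscripts. \emph{The pruned set $A$ is the set of full vertices of $\mathcal{D}_2$.} Deleted edges and pruned vertices are never removed from either instance.\footnote{Initialization only sets $O(m)$ words to zero and creates one-vertex trees. It takes constant time if each entry is initialized on first access \cite[Exercise 2.12]{AHU74}.}

\begin{algorithm}[ht]
\caption{$\textsc{Prune}(G,\phi)$}\label{alg:prune}
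\DontPrintSemicolon
$\mathcal{D}_1\gets\textsc{Balancer}(h,\kappa_1)$ with $\kappa_1(i)=8ki$ \tcp*{Capacity grows from $0$ to $c$}
$\mathcal{D}_2\gets\textsc{Balancer}(h,\kappa_2)$ with $\kappa_2(i)=c$\;
\myproc{\textnormal{\textsc{Delete}$(e)$}}{
  \For{both endpoints $v$ of $e$, and $c$ times for each,}{
    $\mathcal{D}_2.\textsc{Pour}(v)$\;
    $r\gets\mathcal{D}_1.\textsc{Pour}(v)$\;
    \lIf{$r\ne\bot$}{call $\mathcal{D}_2.\textsc{Pour}(r)$ four times}
  }
}
\end{algorithm}

\subsection{Analysis of the Pruning Algorithm}

We fix the moment at which $t\le m/(160k)$ deletions have been processed, and argue only about the state at this moment. Let $\bb(v)$ be the number of deleted edges incident to $v$, so that $\bb(V)=2t$. By construction,
\begin{equation}\label{eq:sources}
\src_1=c\,\bb,\qquad \src_2=c\,\bb+4\qq_1,\qquad \qq_2(V)\le\src_2(V)\le10ct.
\end{equation}

We start by choosing the extremal set. Inequality \eqref{eq:K} below is a form of boundary-linked expansion, a notion from \cite{GRST21}.

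\begin{lemma}[Extremal Set]\label{lem:extremal}
There is a partition of $V$ into $R$ and $K$ with $\vol(R)\le8t/\phi\le m/2$ such that
\begin{align}
|E(S,K\setminus S)|&\ge|E(S,R)|+\bb(S)+\vol(S)/k &&\text{for all $S\subseteq K$ with $\vol(S)\le m$,}\label{eq:K}\\
|E(S,K)|&\le|E(S,R\setminus S)|+\bb(S)+\vol(S)/k &&\text{for all $S\subseteq R$.}\label{eq:R}
\end{align}
\end{lemma}
\begin{proof}
Let $R$ maximize
\[
\Psi(X)=\bb(X)+\vol(X)/k-|E(X,V\setminus X)|
\]
over all $X\subseteq V$ with $\vol(X)\le3m/2$, and let $K=V\setminus R$. Since $\vol(K)\ge\vol(R)/3$, expansion gives $|E(R,K)|\ge\phi\vol(R)/3$. Therefore
\[
0=\Psi(\emptyset)\le\Psi(R)\le2t+\Bigl(\frac1k-\frac\phi3\Bigr)\vol(R)\le2t-\frac\phi4\vol(R),
\]
and so $\vol(R)\le8t/\phi\le m/2$. If $S\subseteq K$ has volume at most $m$, then $R\cup S$ has volume at most $3m/2$, and $\Psi(R\cup S)\le\Psi(R)$ is exactly \eqref{eq:K}. If $S\subseteq R$, then $\Psi(R\setminus S)\le\Psi(R)$ is exactly \eqref{eq:R}.
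\end{proof}

The next two lemmas show that $A\subseteq R\subseteq\{v:\ell_1(v)\ge h/2\}$.

\begin{lemma}[Only $R$ Is Pruned]\label{lem:safe}
No vertex of $K$ is full in $\mathcal{D}_2$.
\end{lemma}
\begin{proof}
Let $S_i=\{v\in K:\ell_2(v)\ge i\}$. By \eqref{eq:sources}, we have $\vol(S_{h/2})\le\qq_2(V)/(h/2)\le160kt\le m$.

Fix $i$ with $h/2<i\le h$, and let $S=S_i$ and $\delta=\vol(S_{i-3}\setminus S_i)$. Every arc from $S$ to $K\setminus S$ has non-negative flow by \ref{p:down}. All but at most $\delta$ of these arcs end outside $S_{i-3}$, and those have flow at least $c$ by \ref{p:sat}. Every arc from $S$ to $R$ has flow at least $-c$ by \ref{p:cap}. Using \eqref{eq:K}, we get
\[
\ff_2(S,V\setminus S)\ge c\bigl(|E(S,K\setminus S)|-\delta-|E(S,R)|\bigr)\ge c\bigl(\bb(S)+\vol(S)/k-\delta\bigr).
\]
On the other hand, \ref{p:conserve} and \eqref{eq:sources} give
\[
\ff_2(S,V\setminus S)\le\src_2(S)\le c\,\bb(S)+4h\vol(S)=c\bigl(\bb(S)+\vol(S)/(2k)\bigr).
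\]
Hence $\delta\ge\vol(S)/(2k)$, that is, $\vol(S_{i-3})\ge(1+\frac1{2k})\vol(S_i)$. Applying this $h/6=4kL$ times yields $m\ge\vol(S_{h/2})\ge4^L\vol(S_h)$. Since $4^L>m$, the set $S_h$ is empty.
\end{proof}

\begin{lemma}[All of $R$ Is Detected]\label{lem:detected}
Every $v\in R$ has $\ell_1(v)\ge h/2$.
\end{lemma}
\begin{proof}
Now let $S_i=\{v\in R:\ell_1(v)<i\}$, and suppose that $S_{h/2}\ne\emptyset$. We choose a level at which these sets grow slowly, and then balance the flow through that level set.

The integers $\vol(S_i)$ and $|E(S_i,K)|$ are non-decreasing in $i$ and lie in $[0,m/2]$. Split $[h/2,h]$ into $2L$ intervals of length $6k$. Each of the two quantities more than doubles over at most $\log_2m<L$ of these intervals. So there is an interval $[j,j+6k]$ with
\[
\vol(S_{j+6k})\le2\vol(S_j)\qquad\text{and}\qquad|E(S_{j+6k},K)|\le2|E(S_j,K)|.
\]
The $k$ disjoint sets $S_{i+3}\setminus S_i$ for $i=j+3k,\,j+3k+3,\dots,j+6k-3$ have total volume at most $\vol(S_j)$. Fix the index $i$ of one with the least volume, and put
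\[
S=S_i,\qquad\nu=\vol(S)>0,\qquad x=|E(S,R\setminus S)|+\bb(S),\qquad y=|E(S,K)|.
\]
By our choices, $\vol(S_{i+3}\setminus S)\le\nu/k$ and $|E(S_j,K)|\ge y/2$.
\begin{itemize}
\item \underline{What enters $S$:} We have $\src_1(S)=c\,\bb(S)\ge8ki\,\bb(S)$. Every arc from $R\setminus S$ to $S$ has non-negative flow by \ref{p:down}. All but at most $\nu/k$ of these arcs start outside $S_{i+3}$, and those have flow at least $8ki$ by \ref{p:sat}. Thus
\[
\src_1(S)+\ff_1(R\setminus S,S)\ge8ki\,(x-\nu/k).
\]
\item \underline{What leaves $S$:} All $y$ arcs from $S$ to $K$ start below level $i$, and at least half of them start below level $j\le i-3k$. By \ref{p:cap} and $i\le h=24kL$,
\[
\ff_1(S,K)\le8k\Bigl(iy-3k\cdot\frac y2\Bigr)\le8ki\Bigl(y-\frac{y}{16L}\Bigr).
\]
\item \underline{What stays in $S$:} All levels in $S$ are below $i$, so $\qq_1(S)\le i\nu\le8ki\cdot\nu/k$.
\end{itemize}
No vertex of $S$ is full in $\mathcal{D}_1$, so \ref{p:conserve} gives $\src_1(S)+\ff_1(R\setminus S,S)=\ff_1(S,K)+\qq_1(S)$. Inserting the three bounds and dividing by $8ki$, we obtain
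\begin{equation}\label{eq:balance}
x-y+\frac{y}{16L}\le\frac{2\nu}{k}.
\end{equation}
By \eqref{eq:R} we have $x-y\ge-\nu/k$, so \eqref{eq:balance} implies $y\le48L\nu/k$. It also implies $x\le y+2\nu/k$. Hence
\[
|E(S,V\setminus S)|\le x+y\le(96L+2)\,\nu/k<\phi\nu.
\]
As $\nu\le m$, this contradicts the expansion of $G$.
\end{proof}

It remains to combine the expansion of $K$ with the flow out of $R$, as in the certificate argument of \cite{MPS25}.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $S\subseteq V\setminus A$ with $\vol(S)\le m$, and let $z$ be the number of undeleted edges between $S$ and $V\setminus(A\cup S)$. Then $z\ge\vol(S)/(10k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:safe}, $K$ is disjoint from $A$. So $z$ counts every edge of $E(S\cap K,K\setminus S)$, except for at most $\bb(S\cap K)$ deleted ones. By \eqref{eq:K},
\[
kz\ge\vol(S\cap K).
\]
Next, consider $\ff_2$ on the arcs leaving $S$. The vertices of $A$ are full, so arcs into $A$ have non-positive flow by \ref{p:down}. There are at most $z+\bb(S)$ other arcs leaving $S$, and each has flow at most $c$ by \ref{p:cap}. No vertex of $S$ is full in $\mathcal{D}_2$, so \ref{p:conserve}, \eqref{eq:sources} and Lemma~\ref{lem:detected} give
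\[
c\,(z+\bb(S))\ge\ff_2(S,V\setminus S)=\src_2(S)-\qq_2(S)\ge c\,\bb(S)+2h\vol(S\cap R)-h\vol(S).
\]
Since $c=8kh$, this says $8kz\ge2\vol(S\cap R)-\vol(S)$. Adding $2kz\ge2\vol(S\cap K)$ yields $10kz\ge\vol(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run Algorithm~\ref{alg:prune} for up to $m/(160k)=\Omega(\phi m/\log m)$ deletions. Loads never decrease, so $A$ only grows. A deletion causes at most $12c=O(\log^3m/\phi^2)$ calls to \textsc{Pour}. By Lemma~\ref{lem:balancer}, each call takes worst-case time $O(\log m)$, and only the vertex it returns can become full. So we can maintain $A$ explicitly within the claimed bounds on time and recourse.

In every cut of $(G\setminus B)[V\setminus A]$, the side of smaller initial volume has volume at most $m$. By Lemma~\ref{lem:expansion}, this graph has expansion at least $1/(10k)=\Omega(\phi/\log m)$ with respect to the initial volumes. The same then holds for its own volumes, which are no larger. Finally, $A\subseteq R$ by Lemma~\ref{lem:safe}, so $\vol(A)\le8|B|/\phi$ by Lemma~\ref{lem:extremal}.
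\end{proof}

\end{document}
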